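\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\m}{\mathfrak m}
\newcommand{\W}{\mathscr W}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Des}{\operatorname{Des}}

\title[Descents and local cohomology]{Descents and local cohomology on compact Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Perlman's formula for the composition factors and weight filtration of local cohomology supported in a Schubert variety of a compact Hermitian symmetric space. We follow one simple Hodge module at a time through the Grothendieck--Cousin complex. On this module, the map attached to a simple root is an isomorphism if the root is a descent of the module's label, and is zero otherwise. The first assertion comes from the connectedness of a minimal parabolic subgroup, and the second from a single inner product. Neither translation functors nor the classification of the Verma modules containing a given simple module is needed.
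\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $Z$ be a closed subvariety of a smooth complex variety $X$. By Saito's theory \cite{Sai}, each local cohomology sheaf $\mathscr H^q_Z(\mathscr O_X)$ underlies a mixed Hodge module $\mathscr H^q_Z(\mathscr O_X^H)$. The graded pieces of its weight filtration are semisimple, so computing them refines the problem of listing the $\mathscr D_X$-module composition factors. For rank varieties of matrices, the composition factors were found by Raicu--Weyman \cite{RW14,RW16}. Perlman computed both the factors and their weights for Schubert varieties, first in Grassmannians \cite{Per24}, and then in every \defi{compact Hermitian symmetric space} \cite{Per26}. These are the varieties $X=G/P$ in which $G$ is simple and $P$ is a maximal parabolic whose unipotent radical is abelian.

The purpose of this article is to give a simpler proof of the latter result, \cite[Theorems A and 4.1]{Per26}. The Schubert varieties $Z_y\subseteq X$ are indexed by Weyl group elements $y$. To each $y$ one attaches a family of admissible sets $\Omega$ of orthogonal roots, following Enright--Shelton \cite{ES}, and each such set has a label $t_y(\Omega)\geq y$. The formula is a sum over an explicit set $\mathscr B_x(q,p)$ of pairs $(y,\Omega)$, defined uniformly in all types and recalled in Section~\ref{sec:formula}.

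\begin{thmx}[Perlman]\label{thm:A}
Let $Z_x$ be a Schubert variety in a compact Hermitian symmetric space $X$. For all $q\geq0$ and $p\in\mathbb Z$,
\[
\Gr^W_p\mathscr H^q_{Z_x}(\mathscr O_X^H)\cong
\bigoplus_{(y,\Omega)\in\mathscr B_x(q,p)}
\IC^H_{Z_{t_y(\Omega)}}\left(\frac{\dim Z_{t_y(\Omega)}-p}{2}\right).
\]
\end{thmx}

We start where \cite{Per26} starts. Local cohomology is computed by the Grothendieck--Cousin complex \cite{Kem,Per24}, and the weight filtration on each term of that complex is known from work of Collingwood--Irving--Shelton \cite{CIS}. The problem is to understand the differential.

In \cite[Section 3]{Per26}, this is done by constructing a greatest orthogonal set of roots $\mathscr R_t$ for each label $t$, and showing that its subsets parametrize the parabolic Verma modules containing the simple module with that label. The images of the maps are then found with translation functors, and \cite[Section 4]{Per26} decomposes the graded complex into Koszul complexes by way of a directed graph of admissible sets. We replace these steps with three observations about a fixed label $t$ in a fixed weight.
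\begin{enumerate}
\item Two adjacent cells, indexed by $y$ and $ys_\alpha$, form one orbit of a minimal parabolic subgroup. If $\alpha$ is a descent of $t$, this subgroup does not preserve $Z_t$. Hence $\IC_{Z_t}$ occurs in neither the kernel nor the cokernel of the map between the two terms.
\item If $\alpha$ is not a descent of $t$, then $\IC_{Z_t}$ cannot occur in both terms with the same weight. This is one inner product computation.
\item The two conditions defining $\mathscr B_x(q,p)$ amount to one: $x\not\leq ys_\alpha$ for every descent $\alpha$ of $t_y(\Omega)$. The terms that violate it form cones of isomorphisms.
\end{enumerate}
We use no representation theory beyond the description of the terms (Theorem~\ref{thm:CIS}). In particular, we do not need the multiplicity one property or the computation of homomorphism spaces in \cite{BES}.

The formula, and the plan of determining the adjacent maps and then splitting the complex, are Perlman's. Two smaller ideas also come from his paper. Identity \eqref{eq:difference} occurs in the proof of \cite[Lemma 3.6]{Per26}, where its norm is computed using $\mathscr R_t$; fixing the weight lets us evaluate a linear form on it instead. The choice of a minimal root in Lemma~\ref{lem:descents} is adapted from \cite[Lemma 3.4]{Per26}. Observation (1) rests on the standard geometric meaning of the descent set, or $\tau$-invariant, of a simple module. For an earlier use of parabolic orbits in Cousin complexes, see \cite{MR}.

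\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation and states the results that we quote. Observations (1) and (2) are proved in Section~\ref{sec:adjacent}. Observation (3) and Theorem~\ref{thm:A} are proved in Section~\ref{sec:lc}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mixed Hodge modules}
Our references are \cite{Sai} and \cite[Section 8.3]{HTT}. Put $d_X=\dim X$. The trivial Hodge module $\mathscr O_X^H$ has weight $d_X$, and the Tate twist $\IC_Z^H(k)$ of an intersection cohomology module has weight $\dim Z-2k$. On the abelian category $\operatorname{MHM}(X)$, the functor $\Gr^W_p$ is exact and takes semisimple values. For a locally closed subset $i:Y\hookrightarrow X$, we abbreviate
\[
\mathscr H^q_Y=\mathscr H^q_Y(\mathscr O_X^H)=H^q(i_*i^!\mathscr O_X^H).
\]
A closed subset $Y'\subseteq Y$ gives a natural long exact sequence in $\operatorname{MHM}(X)$:
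\begin{equation}\label{eq:les}
\cdots\longrightarrow\mathscr H^q_{Y}\longrightarrow\mathscr H^q_{Y\setminus Y'}
\longrightarrow\mathscr H^{q+1}_{Y'}\longrightarrow\mathscr H^{q+1}_{Y}\longrightarrow\cdots.
\end{equation}

\subsection{Hermitian pairs}
Let $\Phi\supseteq\Phi^+\supseteq\Pi$ be the roots, positive roots, and simple roots of $G$. We write $\xi\leq\gamma$ if $\gamma-\xi\in\mathbb Z_{\geq0}\Pi$. In a simply laced system, all roots count as short. Long roots then occur only for the odd quadrics (type $\mathsf B$) and the Lagrangian Grassmannians (type $\mathsf C$). Scale the invariant inner product so that short roots have squared length $2$. The coroot $\gamma^\vee$ is then $\gamma$ if $\gamma$ is short, and $\gamma/2$ if $\gamma$ is long.

Let $\operatorname{Lie}(P)=\m\oplus\mathfrak u$ be the standard Levi decomposition. Since $\mathfrak u$ is abelian, the fundamental coweight $\varpi$ of $P$ pairs to $1$ with the roots of $\mathfrak u$ and to $0$ with the roots of $\m$. Its stabilizer in the Weyl group $\W$ is $\W_\m$. Let $\W^\m$ be the set of shortest representatives of $\W_\m\backslash\W$, with length function $\ell$ and Bruhat order $\leq$. We encode $y\in\W^\m$ by the coweight
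\[
\lambda_y=y^{-1}\varpi,\qquad\text{so that}\qquad
\langle\lambda_y,\gamma\rangle=\langle\varpi,y\gamma\rangle\in\{-1,0,1\}\quad(\gamma\in\Phi).
\]

The following facts are standard; see \cite{Pro} and \cite[Section 3]{EHP}. For $\alpha\in\Pi$, we have $ys_\alpha\in\W^\m$ exactly when $\langle\lambda_y,\alpha\rangle\neq0$, and then
\begin{equation}\label{eq:step}
\ell(ys_\alpha)=\ell(y)+\langle\lambda_y,\alpha\rangle,\qquad
\lambda_{ys_\alpha}=s_\alpha\lambda_y=\lambda_y-\langle\lambda_y,\alpha\rangle\alpha^\vee.
\end{equation}
Every cover in $\W^\m$ has the form $y<ys_\alpha$ with $\alpha\in\Pi$, and
\begin{equation}\label{eq:order}
x\leq y\quad\Longleftrightarrow\quad\lambda_x-\lambda_y\in\sum_{\alpha\in\Pi}\mathbb Z_{\geq0}\,\alpha^\vee.
\end{equation}
(For ``$\Leftarrow$'', if $x\neq y$ then $\langle\lambda_x,\lambda_x-\lambda_y\rangle>0$. So $\langle\lambda_x,\alpha\rangle=1$ for some $\alpha^\vee$ occurring in $\lambda_x-\lambda_y$; replace $x$ by $xs_\alpha$ and repeat.)

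The \defi{descents} of $t\in\W^\m$ form the set
\[
\Des(t)=\{\alpha\in\Pi\mid ts_\alpha<t\}=\{\alpha\in\Pi\mid\langle\lambda_t,\alpha\rangle=-1\}.
\]
For any roots $\beta,\gamma$, we have
\begin{equation}\label{eq:acute}
\langle\lambda_t,\beta\rangle=\langle\lambda_t,\gamma\rangle=-1
\quad\Longrightarrow\quad\langle\beta,\gamma\rangle\geq0,
\end{equation}
since otherwise $\beta+\gamma$ would be a root pairing to $-2$ with $\lambda_t$. In particular, distinct descents of $t$ are orthogonal.

\subsection{Schubert varieties}
Let $B^-$ be the Borel subgroup of the negative roots. For $y\in\W^\m$, the Schubert cell $O_y=B^-y^{-1}P/P$ is an affine space of codimension $\ell(y)$, and its closure is $Z_y=\bigsqcup_{z\geq y}O_z$. These are the cells of \cite{Per26}, translated by the longest element of $\W$. For $\alpha\in\Pi$, the minimal parabolic subgroup $P_\alpha=B^-\cup B^-s_\alpha B^-$ is connected, and
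\begin{equation}\label{eq:orbit}
P_\alpha O_y=O_y\cup O_{ys_\alpha}\qquad(y,\,ys_\alpha\in\W^\m).
\end{equation}

\subsection{Generalized Verma modules}
As $O_y$ is smooth and affine, $\mathscr H^q_{O_y}$ vanishes for $q\neq\ell(y)$. We put $N_y=\mathscr H^{\ell(y)}_{O_y}$. Its global sections form a dual parabolic Verma module.

Say that two roots are \defi{linked} if they are not orthogonal or are both long. For $\Omega\subseteq\Phi^+$, put $\Omega_y^+=\{\gamma\in\Omega\mid\langle\lambda_y,\gamma\rangle=1\}$. The set $\Omega$ is \defi{admissible} for $y$, written $\Omega\in\mathscr E_y$, if it has the following properties.
\begin{enumerate}
\item[(a)] No two distinct roots of $\Omega$ are linked.
\item[(b)] If $\gamma\in\Omega$ is linked to a positive root $\xi<\gamma$, then $\xi$ is linked to some $\zeta\in\Omega$ with $\zeta<\gamma$.
\item[(c)] Each $\gamma\in\Omega$ satisfies $\langle\lambda_y,\gamma\rangle=\pm1$, and $\gamma\leq\zeta$ for some $\zeta\in\Omega_y^+$.
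\end{enumerate}
The \defi{label} $t=t_y(\Omega)\in\W^\m$ is the shortest representative of $\W_\m\,y\prod_{\gamma\in\Omega_y^+}s_\gamma$. Since the roots of $\Omega$ are pairwise orthogonal,
\begin{equation}\label{eq:label}
\lambda_y=\lambda_t+\sum_{\gamma\in\Omega_y^+}\gamma^\vee,
\qquad\text{and}\qquad
\langle\lambda_t,\gamma\rangle=-1\quad\text{for all }\gamma\in\Omega.
\end{equation}
In particular, $t\geq y$. We write $\mathscr L_{t,p}=\IC^H_{Z_t}\big((\dim Z_t-p)/2\big)$ when $p\equiv\dim Z_t\pmod 2$.

\begin{theorem}[Collingwood--Irving--Shelton]\label{thm:CIS}
For $y\in\W^\m$ and $p\in\mathbb Z$,
\[
\Gr^W_pN_y\cong\bigoplus_{\substack{\Omega\in\mathscr E_y\\ d_X+\ell(y)+|\Omega_y^+|=p}}\mathscr L_{t_y(\Omega),p}.
\]
\end{theorem}

\noindent This is \cite[Theorem 1.3, Corollary 1.7]{CIS}, where it is stated for the Loewy layers of parabolic Verma modules. It takes the form above because the same parabolic Kazhdan--Lusztig polynomials record those layers \cite[Corollary 7.1.3]{Irv} and the simple Hodge constituents of the module of a cell \cite[Theorems 1.3, 1.4]{KT}. The same results are the input to \cite[Section 2.5]{Per26}, whose normalization we follow.

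\subsection{The Grothendieck--Cousin complex}
We recall the construction from \cite{Kem,Per24}. Fix $x\in\W^\m$, and let $T_q$ be the union of the cells $O_y\subseteq Z_x$ with $\ell(y)=q$. These cells are the connected components of $T_q$, so $\mathscr H^j_{T_q}=0$ for $j\neq q$. Filter $Z_x$ by the closed sets $T_q\cup T_{q+1}\cup\cdots$. The spectral sequence obtained from \eqref{eq:les} has a single row, which is a complex $\mathscr{GC}_x^\bullet$ in $\operatorname{MHM}(X)$ with
\begin{equation}\label{eq:cousin}
\mathscr{GC}_x^q=\mathscr H^q_{T_q}=\bigoplus_{y\geq x,\ \ell(y)=q}N_y,
\qquad H^q(\mathscr{GC}_x^\bullet)\cong\mathscr H^q_{Z_x}.
\end{equation}
Its differential is the connecting map for $T_{q+1}\subseteq T_q\cup T_{q+1}$.

Let $O_y\subseteq T_q$ and $O_z\subseteq T_{q+1}$. The set $Y=O_y\cup O_z$ is open in $O_y\cup T_{q+1}$, which is closed in $T_q\cup T_{q+1}$. By naturality of \eqref{eq:les}, the component $\delta_{y,z}$ of the differential is therefore the connecting map in the exact sequence
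\begin{equation}\label{eq:two-cells}
\mathscr H^q_Y\longrightarrow N_y\xrightarrow{\ \delta_{y,z}\ }N_z\longrightarrow\mathscr H^{q+1}_Y.
\end{equation}
If $y\not<z$, both cells are closed in $Y$, and $\delta_{y,z}=0$. If $y<z$, then $z=ys_\alpha$ for some $\alpha\in\Pi$.

\section{Adjacent maps}\label{sec:adjacent}

In this section we determine the effect of each $\delta_{y,z}$ on one simple module in one weight. Fix $t\in\W^\m$ and $p\in\mathbb Z$, and define
\[
V(M)=\operatorname{Hom}_{\mathscr D_X}\big(\IC_{Z_t},\Gr^W_pM\big),\qquad M\in\operatorname{MHM}(X).
\]
The functor $V$ is exact, because $\Gr^W_p$ is exact with semisimple values. The dimension of $V(M)$ is the multiplicity of $\IC_{Z_t}$ in weight $p$.

\begin{theorem}\label{thm:adjacent}
Let $y<z=ys_\alpha$ be elements of $\W^\m$, with $\alpha\in\Pi$. The map $V(\delta_{y,z})$ is an isomorphism if $\alpha\in\Des(t)$, and is zero otherwise.
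\end{theorem}

\begin{proof}
Suppose that $\alpha\in\Des(t)$. By \eqref{eq:orbit}, the set $Y=O_y\cup O_z$ is $P_\alpha$-stable. Hence, for each $j$, the group $P_\alpha$ permutes the finitely many supports of the composition factors of $\mathscr H^j_Y(\mathscr O_X)$. Being connected, it preserves each of them. It does not preserve $Z_t$, since $P_\alpha O_t$ contains the cell $O_{ts_\alpha}$ of larger dimension. Thus $V(\mathscr H^j_Y)=0$ for all $j$, and \eqref{eq:two-cells} shows that $V(\delta_{y,z})$ is an isomorphism.

Now suppose that $V(\delta_{y,z})\neq0$. By Theorem~\ref{thm:CIS}, there are sets $\Omega\in\mathscr E_y$ and $\Psi\in\mathscr E_z$ with the same label $t$ and the same weight $p$. As $\ell(z)=\ell(y)+1$, we have $|\Omega_y^+|=k+1$, where $k=|\Psi_z^+|$. By \eqref{eq:step} and \eqref{eq:label},
\begin{equation}\label{eq:difference}
\alpha^\vee=\lambda_y-\lambda_z=\sum_{\gamma\in\Omega_y^+}\gamma^\vee-\sum_{\gamma\in\Psi_z^+}\gamma^\vee.
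\end{equation}
For $\gamma$ in either sum, \eqref{eq:label} shows that $\langle\lambda_t,\gamma^\vee\rangle$ is $-1$ if $\gamma$ is short and $-\frac12$ if $\gamma$ is long. By (a), at most one root of $\Omega$ is long. Therefore
\[
\langle\lambda_t,\alpha^\vee\rangle\leq-\left(k+\tfrac12\right)+k<0,
\]
so $\alpha\in\Des(t)$.
\end{proof}

\section{Local cohomology with Schubert support}\label{sec:lc}

\subsection{The formula}\label{sec:formula}
Let $\mathscr B_x(q,p)$ consist of the pairs $(y,\Omega)$ with
\begin{equation}\label{eq:pairs}
y\in\W^\m,\quad y\geq x,\quad\ell(y)=q,\quad\Omega\in\mathscr E_y,\quad d_X+q+|\Omega_y^+|=p,
\end{equation}
that satisfy the following two conditions:
\begin{enumerate}
\item[(i)] $\Omega_y^+\cap\Pi=\varnothing$;
\item[(ii)] there is no $\alpha\in\Pi$ with $x\leq ys_\alpha<y$ and $\Omega\cup\{\alpha\}\in\mathscr E_{ys_\alpha}$.
\end{enumerate}
In the notation of \cite[Theorem 4.1]{Per26}, these are the pairs in $\mathscr Y_p(x;q)$ with $\mathscr I(x,y,\Omega)=\varnothing$. The precise form of Theorem~\ref{thm:A} is the following.

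\begin{theorem}\label{thm:main}
Let $x\in\W^\m$, $q\geq0$, and $p\in\mathbb Z$. Then, as pure Hodge modules,
\[
\Gr^W_p\mathscr H^q_{Z_x}(\mathscr O_X^H)\cong\bigoplus_{(y,\Omega)\in\mathscr B_x(q,p)}\mathscr L_{t_y(\Omega),p}.
\]
\end{theorem}

\subsection{Proof of the formula}
We first express (i) and (ii) in terms of descents.

\begin{lemma}\label{lem:descents}
If $\Omega\in\mathscr E_y$ and $t=t_y(\Omega)$, then
\[
\Des(t)=(\Omega_y^+\cap\Pi)\ \cup\ \{\alpha\in\Des(y)\mid\Omega\cup\{\alpha\}\in\mathscr E_{ys_\alpha}\}.
\]
In particular, $ys_\alpha\in\W^\m$ for all $\alpha\in\Des(t)$, and a pair as in \eqref{eq:pairs} lies in $\mathscr B_x(q,p)$ if and only if
\begin{equation}\label{eq:criterion}
x\not\leq ys_\alpha\quad\text{for all }\alpha\in\Des(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha$ belong to the right side. If $\alpha\in\Omega$, then $\alpha\in\Des(t)$ by \eqref{eq:label}. Otherwise $\alpha\in\Des(y)$, and $\alpha$ is orthogonal to $\Omega$ by (a). Then \eqref{eq:label} gives $\langle\lambda_t,\alpha\rangle=\langle\lambda_y,\alpha\rangle=-1$.

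Conversely, let $\alpha\in\Des(t)\setminus\Omega_y^+$, and put $\Psi=\Omega\cup\{\alpha\}$. Suppose that $\Psi$ violates (a). Then $\alpha\notin\Omega$, and we may choose a minimal $\gamma\in\Omega$ linked to $\alpha$. By (b) and minimality, $\alpha\not<\gamma$. So $\gamma$ is a sum of simple roots other than $\alpha$, and $\langle\alpha,\gamma\rangle\leq0$. By \eqref{eq:acute} and \eqref{eq:label}, the linked roots $\alpha$ and $\gamma$ are orthogonal, hence both long. In type $\mathsf C_n$ this is impossible, because the long simple root $2\epsilon_n$ lies below every other long positive root $2\epsilon_i$. In type $\mathsf B_n$, the inequality $\langle\lambda_t,\gamma\rangle<0$ makes some simple summand of $\gamma$ a second descent of $t$. This is impossible because $\W^\m$ is a chain.

Thus $\Psi$ satisfies (a). It satisfies (b) because no positive root lies strictly below $\alpha$. Since $\alpha$ is orthogonal to $\Omega_y^+$, we have $\langle\lambda_y,\alpha\rangle=\langle\lambda_t,\alpha\rangle=-1$, so $\alpha\in\Des(y)$. Finally, $\lambda_{ys_\alpha}=\lambda_y+\alpha^\vee$ pairs to $1$ with $\alpha$ and agrees with $\lambda_y$ on $\Psi\setminus\{\alpha\}$. This gives (c), so $\Psi\in\mathscr E_{ys_\alpha}$.

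The last sentence of the lemma follows, since $ys_\alpha>y\geq x$ for $\alpha\in\Omega_y^+\cap\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:cousin}, Theorem~\ref{thm:CIS}, and semisimplicity, $\Gr^W_p\mathscr H^q_{Z_x}$ is a direct sum of modules $\mathscr L_{t,p}$. Fix $t$, and let $V$ be as in Section~\ref{sec:adjacent}. The multiplicity of $\mathscr L_{t,p}$ is $\dim H^q(C)$, where
\[
C=V(\mathscr{GC}_x^\bullet)=\bigoplus_{y\in A}V(N_y),\qquad A=\{y\geq x\mid V(N_y)\neq0\},
\]
and $V(N_y)$ lies in degree $\ell(y)$. For $y\in A$, put
\[
D(y)=\{\alpha\in\Des(t)\mid x\leq ys_\alpha\}.
\]
Here each $ys_\alpha$ lies in $\W^\m$ by Lemma~\ref{lem:descents}. If $\beta\in D(y)$, then Theorem~\ref{thm:adjacent} shows that $ys_\beta\in A$, and that the component of the differential between $V(N_y)$ and $V(N_{ys_\beta})$ is an isomorphism. Call it a $\beta$-component. By the same theorem, these are the only nonzero components.

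We claim that $D(ys_\beta)=D(y)$ for $\beta\in D(y)$. Both sets contain $\beta$, so let $\alpha\neq\beta$ be a descent of $t$. For $u\in A$, we have $x\leq u$, so by \eqref{eq:step} and \eqref{eq:order}, $\alpha\in D(u)$ exactly when the coefficient of $\alpha^\vee$ in $\lambda_x-s_\alpha\lambda_u$ is nonnegative. As $\alpha$ and $\beta$ are orthogonal, passing from $u=y$ to $u=ys_\beta$ changes $s_\alpha\lambda_u$ by $\pm\beta^\vee$. This leaves the coefficient unchanged and proves the claim.

Hence $C$ is the direct sum of the subcomplexes
\[
C_D=\bigoplus_{y\in A,\ D(y)=D}V(N_y),\qquad D\subseteq\Des(t).
\]
If $D\neq\varnothing$, choose $\alpha\in D$ and write $C_D=C^+\oplus C^-$ according to the sign of $\langle\lambda_y,\alpha\rangle=\pm1$. The $\beta$-components with $\beta\neq\alpha$ preserve this sign, and the $\alpha$-components map $C^+$ isomorphically onto $C^-$. So $C_D$ is, up to shift, the cone of an isomorphism of complexes, and is acyclic. The complex $C_\varnothing$ has zero differential. Therefore
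\[
H^q(C)\cong\bigoplus_{\substack{y\in A,\ \ell(y)=q\\ D(y)=\varnothing}}V(N_y).
\]
By Theorem~\ref{thm:CIS}, the dimension of this space is the number of pairs \eqref{eq:pairs} with label $t$ that satisfy \eqref{eq:criterion}. By Lemma~\ref{lem:descents}, these are exactly the pairs in $\mathscr B_x(q,p)$ with label $t$.
\end{proof}

\begin{remark}
If $y<ys_\alpha$ in $\W^\m$ and $\Omega\in\mathscr E_y$, then Lemma~\ref{lem:descents} says that $\alpha\in\Des(t_y(\Omega))$ exactly when $\alpha\in\Omega$. By Theorem~\ref{thm:adjacent}, the image of $\Gr^W_p\delta_{y,ys_\alpha}$ is therefore isomorphic to the sum of those summands in Theorem~\ref{thm:CIS} for which $\alpha\in\Omega$. This recovers \cite[Theorem 3.1]{Per26} as well.
\end{remark}

\begin{example}
Let $X$ be the Grassmannian of planes in $\mathbb C^4$, with simple roots $\alpha_1,\alpha_2,\alpha_3$ and highest root $\theta$. Take $x=s_{\alpha_2}$, so that $Z_x$ is the Schubert divisor. The pairs satisfying (i) are $(y,\varnothing)$ for $y\geq x$, with label $y$, and $(x,\{\alpha_2,\theta\})$, whose label indexes the Schubert point $o$. Criterion \eqref{eq:criterion} discards $(y,\varnothing)$ for $y>x$. The two remaining labels have $\alpha_2$ as their only descent, and $x\not\leq xs_{\alpha_2}=e$. Thus $\mathscr H^1_{Z_x}$ has the factor $\IC^H_{Z_x}(-1)$ in weight $5$ and the factor $\IC^H_{\{o\}}(-3)$ in weight $6$, and all other local cohomology vanishes.\hfill$\diamond$
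\end{example}

\end{document}
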